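\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\mbb}{m_{\beta\beta}}
\newcommand{\meV}{\,\text{meV}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}

\title{Expectations for neutrinoless double beta decay\\ that hold for all flavor charges and all heavy neutrino masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Expectations for the Majorana mass $\mbb$ are usually obtained one flavor model at a time, by generating the unknown coefficients at random. Here they are bounded analytically for all models with factorized flavor suppressions and Gaussian coefficients. The charges, the charged lepton rotation and the heavy neutrino mass matrix are arbitrary. Let $B$ be the Bayes factor of a model over anarchy, given oscillation data with normal ordering. For every seesaw with at most three singlets, we prove that $\mbb>10\meV$ has probability below $2/B$ and that $\mbb<0.1\meV$ has probability below $1.4/B$. A realization of the dominant $\mu$--$\tau$ block has $B\simeq41$. Every such seesaw that does at least as well therefore gives $0.1\meV<\mbb<10\meV$ with probability above $91\%$. We also find the optimal bound on the lightest mass given the two splittings. No cosmological information is used.
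\end{abstract}

\section{What flavor models presently say about the Majorana mass}
\label{sec:now}

How large should we expect the rate of neutrinoless double beta decay to be? If the three known neutrinos mediate it, the rate is proportional to the square of
\begin{equation}
\mbb=\left|a_1+a_2e^{i\alpha}+a_3e^{i\beta}\right|,\qquad a_i=w_i\,m_i,\qquad w_i=|U_{ei}|^2 .
\label{eq:mbb}
\end{equation}
Oscillations fix the $w_i$ and the mass splittings. They leave the lightest mass and the phases $\alpha,\beta$ free. For normal ordering $\mbb$ can even vanish; see Ref.~\cite{pp} for the current ranges.

Dell'Oro, Marcocci and Vissani~\cite{dmv} narrowed the expectations in two ways. From cosmology they inferred $\mbb\lesssim50\meV$. From a U(1) selection rule~\cite{fn}, which gives a mass matrix of the form
\begin{equation}
m\propto\begin{pmatrix}\varepsilon^2&\varepsilon&\varepsilon\\ \varepsilon&1&1\\ \varepsilon&1&1\end{pmatrix}
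\label{eq:block}
\end{equation}
with $\varepsilon$ close to the Cabibbo angle~\cite{vis01}, they estimated $\mbb=\mathcal O(1)\times\varepsilon^2\sqrt{\Delta m^2_{\rm atm}}$.

Estimates of the second kind have been refined numerically. One seesaw realization of Eq.~\ref{eq:block} gives $\mbb=1.5^{+0.9}_{-0.8}\meV$~\cite{bds}. Large lists of charges have been scanned or ranked by Bayesian evidence~\cite{bmm,isw,cckm}. Most recently, Yu and Zhou~\cite{yz} compared direct and seesaw generation for two textures. They found typical values of a few meV, but also that the rare large values depend strongly on the ensemble. Analytic distributions have been derived for anarchic models, which have no flavor structure~\cite{hm,jen,fgm}.

Each of these results concerns chosen charges and a chosen distribution of heavy masses. We know neither. To our knowledge, no previous work bounds the probability of a large or of a very small $\mbb$ uniformly in these unknowns. We obtain such bounds below, in two forms:
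\begin{enumerate}
\item using all oscillation data, we bound the probability of any range of $\mbb$ multiplied by the evidence of the model (Eqs.~\ref{eq:main} and~\ref{eq:window});
\item using only the splittings, we show that anarchy gives the largest probability of a heavy spectrum (Eq.~\ref{eq:ceil}).
\end{enumerate}

\section{The models and the measure of their success}
\label{sec:models}

In the basis where the charged leptons are diagonal, we take
\begin{equation}
m=A\,X\,A^t ,
\label{eq:class}
\end{equation}
where $A$ is \emph{any} invertible complex $3\times3$ matrix. There are two options for $X$:
\begin{itemize}
\item \emph{direct generation}: $X$ is complex symmetric, with density proportional to $e^{-\tr XX^\dagger}$. The case $A=1$ will be called \emph{anarchy}~\cite{hm}.
\item \emph{seesaw with $n$ singlets}: $X=GNG^t$. Here $G$ is a $3\times n$ matrix of independent circular complex Gaussian entries with $\E|G_{ak}|^2=1$, and $N$ is \emph{any} invertible complex symmetric $n\times n$ matrix.
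\end{itemize}
The matrices $A$ and $N$ may themselves be random, with any joint law independent of the Gaussian coefficients. Thus any weighted average of models is again a model.

For instance, a Yukawa matrix $D_LGD_R$, with diagonal suppression factors $D_L$ and $D_R$, gives $N\propto D_RM_R^{-1}D_R$. The matrix $A$ is then $D_L$ times the charged lepton rotation. Nothing is assumed about the heavy mass matrix $M_R$: it may be hierarchical, degenerate or tuned. The Gaussian law is the usual choice when the coefficients are independent and have no preferred basis~\cite{lm}.

Let $\lambda_1\le\lambda_2\le\lambda_3$ be the eigenvalues of $mm^\dagger$, and put
\begin{equation}
t=\lambda_1,\qquad \Delta_i=\lambda_i-\lambda_1,\qquad \Delta_+=\Delta_2+\Delta_3,\qquad r=\Delta_2/\Delta_3 .
\end{equation}
The overall scale is not predicted, so we use the measured $\Delta_3$ to fix it. This is equivalent to a logarithmically flat prior on the scale. The remaining data $d$ are $r$, the three mixing angles and the Dirac phase. The \emph{Bayes factor} $B$ of a model is its probability density for $d$, divided by that of anarchy.

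For $n\le2$ the lightest neutrino is massless. In the other cases $m$ has a density $f$ with respect to the Lebesgue measure, which we normalize so that anarchy has $f=e^{-\tr mm^\dagger}$. Writing $m=U^*\,{\rm diag}(m_i)\,U^\dagger$, this measure is proportional to $V(\lambda)\,d^3\lambda\,dU$, where $V=\prod_{i<j}|\lambda_i-\lambda_j|$ and $dU$ is the Haar measure~\cite{hm}. The Haar measure is flat in the two Majorana phases and in the three unphysical ones.

With $\lambda=\Delta_3\,(s,s+r,s+1)$ we have $V d^3\lambda=r(1-r)\,\Delta_3^5\,d\Delta_3\,dr\,ds$. Integration over the scale therefore replaces $f$ by
\begin{equation}
F(m)=\int_0^\infty f(\sqrt u\,m)\,u^5\,du ,
\label{eq:F}
\end{equation}
which is homogeneous of degree $-6$ in $\lambda$. For anarchy, $F=120\,(3t+\Delta_+)^{-6}$, whose integral over $t$ is $8/\Delta_+^5$. Hence, for any event $\mathcal E$ concerning the lightest mass and the Majorana phases,
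\begin{equation}
B\cdot P(\mathcal E\,|\,d)=\frac{\Delta_+^5}{8}\int_0^\infty dt\;\big\langle F\,\mathbf 1_{\mathcal E}\big\rangle ,
\label{eq:BP}
\end{equation}
where the brackets denote the uniform average over the five phases. Our task is to bound $F$.

\section{From complex mass matrices to real Wishart matrices}
\label{sec:dual}

The random matrix $X$ is invariant in law under $X\to UXU^t$. We associate with it the real positive matrix $W$ that has the spectrum of $XX^\dagger$ and is invariant in law under rotations $W\to OWO^t$. The Lebesgue measure on real symmetric matrices also has the radial part $V(\lambda)\,d^3\lambda$. If we normalize it by $\int e^{-\tr W}dW=1$, then $X$ and $W$ have the same density as a function of $\lambda$.

We identify a law of spectra with the corresponding rotation invariant law of real positive matrices. If $R\sim\mu$ and $W\sim\nu$ are independent, we write $\mu*\nu$ for the law of $R^{1/2}WR^{1/2}$. This product is associative, being the convolution of rotation bi-invariant measures on ${\rm GL}(3,\mathbb R)$. It is commutative, because $RW$ and $WR$ have the same spectrum.

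For $a>1$, the Wishart law $\W_a$ has density
\begin{equation}
\frac{\Gamma_3(2)}{\Gamma_3(a)}\,(\det W)^{a-2}\,e^{-\tr W},\qquad
\Gamma_3(a)=\pi^{3/2}\,\Gamma(a)\,\Gamma(a-\tfrac12)\,\Gamma(a-1).
\end{equation}
Anarchy corresponds to $\W_2$. If $Z$ is a $3\times n$ matrix of independent real standard normal entries and $n\ge3$, then $ZZ^t/2\sim\W_{n/2}$. Moreover $Z=(ZZ^t)^{1/2}H$, where $H$ has orthonormal rows and is independent of $ZZ^t$~\cite{mui}.

We shall prove two statements:
\begin{enumerate}
\item[(A)] for a seesaw with $n\ge3$ and fixed $N$, the spectrum of $XX^\dagger$ has the law $\W_2*\W_{n/2}*\nu_N$, for some probability law $\nu_N$;
\item[(B)] for fixed $A$ there is a probability law $\nu_A$ with the following property. If $X$ is any invariant random matrix and $XX^\dagger$ has spectral law $\mu$, then $mm^\dagger$ has spectral law $\nu_A*\mu$.
\end{enumerate}
The correspondence between complex and real harmonic analysis behind them goes back to Flensted-Jensen~\cite{fj}. We need only two textbook facts. Let $\Phi_\sigma$ be the zonal polynomials, labeled by partitions $\sigma$ with at most three parts and normalized by $\Phi_\sigma(1)=1$.
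\begin{enumerate}
\item[(i)] The $\Phi_\sigma$ form a basis of the symmetric polynomials in the eigenvalues. Averaging over rotations gives~\cite[Ch.~7]{mui}
\[
\E_O\,\Phi_\sigma(R^{1/2}OWO^tR^{1/2})=\Phi_\sigma(R)\,\Phi_\sigma(W).
\]
\item[(ii)] Under $z\to UzU^t$, the polynomials in a complex symmetric matrix $z$ split into inequivalent irreducible spaces $\mathcal P_\sigma$, of dimension $d_\sigma$. These are also invariant under ${\rm GL}(3,\mathbb C)$. Their reproducing kernels for the Fischer product obey~\cite[Ch.~XI]{fk}
\[
\sum_{|\sigma|=k}K_\sigma(z,z')=\frac{(\tr zz'^\dagger)^k}{k!},\qquad K_\sigma(z,z)=c_\sigma\,\Phi_\sigma(zz^\dagger),\quad c_\sigma>0 .
\]
\end{enumerate}

\paragraph{Proof of (A)}
For complex symmetric $Q$, consider the characteristic function $\chi(Q)=\E\exp(2i\,{\rm Re}\tr XQ^\dagger)$. For invariant $X$, it depends only on the spectrum $\tau$ of $QQ^\dagger$.

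Suppose first that $X$ is invariant and that $XX^\dagger$ has a fixed spectrum $\lambda$. Expand the exponential in powers of $\tr XQ^\dagger$ and of its conjugate. The average over the overall phase of $X$ keeps equal powers only. Fact (ii) and Schur orthogonality then give
\begin{equation}
\chi=J(\lambda,\tau)=\sum_\sigma(-1)^{|\sigma|}\,\frac{c_\sigma^2}{d_\sigma}\,\Phi_\sigma(\lambda)\,\Phi_\sigma(\tau).
\end{equation}
The series converges absolutely, uniformly on compact sets. By (i),
\begin{equation}
\E_O\,J(R^{1/2}O\lambda O^tR^{1/2},\tau)=\E_O\,J(\lambda,R^{1/2}O\tau O^tR^{1/2}).
\end{equation}
Now average over $\lambda\sim\W_2$, which is legitimate since $|J|\le1$. Anarchy has $\chi=e^{-\tr\tau}$. Therefore, for any rotation invariant law $\nu$, the invariant matrix with spectral law $\W_2*\nu$ has
\begin{equation}
\chi=\E_{R\sim\nu}\;e^{-\tr R\tau}.
\label{eq:chi}
\end{equation}

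Next consider $X=GNG^t$. By Takagi's factorization and the unitary invariance of $G$, we can take $N={\rm diag}(N_k)$ and $Q={\rm diag}(\sqrt{\tau_a})$, with $N_k>0$. Then $\tr XQ^\dagger=\sum_{a,k}\sqrt{\tau_a}\,N_k\,G_{ak}^2$, and elementary Gaussian integrals give
\begin{equation}
\chi=\prod_{a,k}\left(1+4\tau_aN_k^2\right)^{-1/2}=\E_Z\,\exp\left(-\tr\,2ZN^2Z^t\,\tau\right).
\end{equation}
This is Eq.~\ref{eq:chi} with $R=2ZN^2Z^t$. By the decomposition of $Z$ recalled above, $R\sim\W_{n/2}*\nu_N$, where $\nu_N$ is the law of $4HN^2H^t$. Since $\chi$ determines the distribution, (A) follows.

\paragraph{Proof of (B)}
Let $p_j$ be an orthonormal basis of $\mathcal P_\sigma$. The quantity $K_\sigma(AzA^t,AzA^t)=\sum_j|p_j(AzA^t)|^2$ is a Hermitian form in the numbers $p_j(z)$. Put $z=Uz_0U^t$ and average over $U$. Schur's lemma gives
\begin{equation}
\E_U\,\Phi_\sigma(mm^\dagger)=\gamma_\sigma(A)\,\Phi_\sigma(z_0z_0^\dagger),\qquad m=AUz_0U^tA^t ,
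\end{equation}
with $\gamma_\sigma(A)$ independent of $z_0$. Define $\nu_A$ as the spectral law of $mm^\dagger$ for $z_0=1$. Then $\gamma_\sigma(A)=\int\Phi_\sigma\,d\nu_A$.

By (i), the spectral law of $mm^\dagger$ has the same moments as the product of $\nu_A$ with the fixed spectrum of $z_0z_0^\dagger$. Both laws have compact support, so they coincide. Averaging over $z_0$ proves (B).

\section{A universal bound on the probability density}
\label{sec:env}

We now show that, for every $A$ and $N$ and at every invertible mass matrix,
\begin{equation}
F(m)\le\frac{40}{243}\,\frac{\kappa_n}{(\lambda_1\lambda_2\lambda_3)^2},\qquad
\kappa_n=\frac{(3n+3)\,3n\,(3n-3)(3n-6)}{(3n+10)(3n+8)(3n+4)(3n+2)} .
\label{eq:env}
\end{equation}
For direct generation, $\kappa_n$ is replaced by $1$. Each of the four ratios in $\kappa_n$ increases with $n$ toward $1$, and
\begin{equation}
\kappa_3=\frac{1944}{46189}\simeq0.04209 .
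\end{equation}
Equivalently, the likelihood ratio to anarchy is at most $\kappa_n$ times the sixth power of the ratio between the arithmetic and the geometric mean of the squared masses.

It suffices to treat fixed $A$ and $N$, since the inequality survives averaging. The proof has three steps.

\paragraph{Removing the flavor charges}
The map $X\to AXA^t$ has real Jacobian $|\det A|^8$. It multiplies $|\det X|^4$ by the same factor. Hence
\begin{equation}
\varphi(m)=|\det m|^4F(m)=(\lambda_1\lambda_2\lambda_3)^2F(m)
\end{equation}
equals the corresponding function for $X$, evaluated at $A^{-1}m(A^t)^{-1}$. Its supremum does not depend on $A$, and we may set $A=1$.

\paragraph{Removing the heavy masses}
By (A), the spectral law is $\W_2*\nu$, with $\nu=\W_{n/2}*\nu_N$. For direct generation the same holds with $\nu$ concentrated at the identity. The density is therefore
\begin{equation}
f(\lambda)=\E_{R\sim\nu}\left[(\det R)^{-2}\,e^{-\tr R^{-1}\lambda}\right].
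\label{eq:mix}
\end{equation}
Inserting this in Eq.~\ref{eq:F}, we find
\begin{equation}
\varphi=\frac{40}{243}\;\E_{R\sim\nu}\,T(R^{-1}\lambda)^2,\qquad T(W)=\frac{27\det W}{(\tr W)^3}.
\label{eq:T}
\end{equation}
The function $T$ is Mauchly's sphericity statistic~\cite{mau}. The inequality of the means gives $T\le1$, which proves Eq.~\ref{eq:env} with constant $1$. For direct generation this constant is optimal: at any given $m$, equality holds when $m\propto AA^t$.

\paragraph{Using the number of singlets}
Put $a=n/2$. By commutativity we can write $R=R'^{1/2}SR'^{1/2}$, with independent $S\sim\W_a$ and $R'\sim\nu_N$. Then $T(R^{-1}\lambda)=T(S^{-1}W')$, where $W'=R'^{-1/2}\lambda R'^{-1/2}$. We must bound $\E_S\,T(S^{-1}W')^2$ uniformly in $W'$.

The measure $dS/(\det S)^2$ is invariant under congruences and under inversion. Removing the scale of $S$ leaves a measure $d\omega$ on the matrices of unit determinant, with the same invariances. Integrating the Wishart density over the scale shows that, for $b>1$,
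\begin{equation}
I(b)\equiv\int T(S)^b\,d\omega={\rm const}\times\frac{27^b\,\Gamma_3(b)}{\Gamma(3b)} .
\end{equation}
It also shows that $\W_a$ induces the probability measure $T(S)^a\,d\omega/I(a)$.

By invariance, $\int T(S^{-1}W')^b\,d\omega=I(b)$ for every $W'$. H\"older's inequality with exponents $(a+2)/a$ and $(a+2)/2$ now gives
\begin{equation}
\E_S\,T(S^{-1}W')^2=\frac1{I(a)}\int T(S)^a\,T(S^{-1}W')^2\,d\omega\le\frac{I(a+2)}{I(a)} .
\end{equation}
The last ratio is
\begin{equation}
\frac{729\;a(a+1)\,(a-\frac12)(a+\frac12)\,(a-1)a}{3a\,(3a+1)\cdots(3a+5)}=\kappa_n ,
\end{equation}
and Eq.~\ref{eq:env} is proved.

\medskip
Combining Eqs.~\ref{eq:BP} and~\ref{eq:env}, we reach the main result:
\begin{equation}
\boxed{\;B\cdot P(\mathcal E\,|\,d)\le\kappa_n\,C\int_0^\infty\frac{p_{\mathcal E}(t)\;dt}{t^2\,(t+\Delta_2)^2\,(t+\Delta_3)^2},\qquad C=\frac{5\,\Delta_+^5}{243}\;}
\label{eq:main}
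\end{equation}
Here $p_{\mathcal E}(t)$ is the fraction of the square of Majorana phases on which $\mathcal E$ occurs. The right side contains only measured quantities and $n$.

Note that we have not assumed flat Majorana phases. They are not flat in actual models~\cite{bds,yz}; the flat average appears only in the upper bound. The strategy of bounding the evidence over a whole class of priors is a classical one in statistics~\cite{els}.

\section{Expectation on $\mbb$}
\label{sec:num}

In this section we assume normal ordering and use
\begin{equation}
\Delta_2=75\meV^2,\qquad \Delta_3=2510\meV^2,\qquad w=(0.676,\;0.302,\;0.022).
\end{equation}
These values lie within the $1\sigma$ ranges collected in Ref.~\cite{pp}, and we neglect their errors. They give $C=2.375\times10^{15}\meV^{10}$. The angle $\theta_{23}$ and the Dirac phase drop out of all that follows.

We shall show that every seesaw with at most three singlets obeys
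\begin{equation}
P(\mbb>10\meV\,|\,d)<\frac{2}{B},\qquad P(\mbb<0.1\meV\,|\,d)<\frac{1.4}{B}.
\label{eq:window}
\end{equation}
Models with $m_1=0$ have $1.5\meV<\mbb<3.8\meV$ and contribute to neither event. So we only need Eq.~\ref{eq:main} with $n=3$.

\paragraph{Large values}
Bound $(t+\Delta_3)^{-2}$ by its value at the lower limit and integrate the rest by partial fractions. This gives $B\cdot P(m_1>\sqrt t\,|\,d)\le\kappa_n\,g(t)$, where
\begin{equation}
g(t)=\frac{C}{(t+\Delta_3)^2}\left[\frac1{\Delta_2^2}\left(\frac1t+\frac1{t+\Delta_2}\right)-\frac2{\Delta_2^3}\ln\left(1+\frac{\Delta_2}{t}\right)\right].
\label{eq:g}
\end{equation}
Two consequences are immediate.
\begin{itemize}
\item The event $\mbb>20\meV$ requires $m_1>18.5\meV$, where $g<1.9$. Thus
\begin{equation}
P(\mbb>20\meV\,|\,d)<1.9/B
\label{eq:twenty}
\end{equation}
for any number of singlets and for direct generation.
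\item A mass sum $\Sigma>79\meV$ requires $m_1>12\meV$, where $g<19.9$. With three singlets, its probability is below $0.84/B$.
\end{itemize}

For the threshold $x=10\meV$ we also use the phases. Let $v=|a_1+a_2e^{i\alpha}|$, $y_1=x-a_3$ and $y_2=\sqrt{x^2-a_3^2}$. If $v\le y_1$, then $\mbb>x$ is impossible. If $y_1<v\le y_2$, it can occur for at most half of the values of $\beta$. Hence
\begin{equation}
p_{\mathcal E}\le\bar p=\frac1{2\pi}\sum_{j=1,2}\arccos\frac{y_j^2-a_1^2-a_2^2}{2a_1a_2},
\end{equation}
where a term is zero if its argument exceeds $1$.

For $m_1\le7.9\meV$ we have $a_1+a_2+a_3<x$, so $p_{\mathcal E}=0$. Between $7.9$ and $17\meV$, $\bar p$ increases with $m_1$. Indeed, the $y_j$ decrease, while $a_1a_2$ and the ratio $a_1/a_2>1$ increase. Evaluating $\bar p$ at the upper edge of each interval and $g$ at the lower edge, and rounding upward, we obtain:
\begin{center}
\begin{tabular}{c|ccccccc}
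$m_1$ [meV] & 7.9--9 & 9--10 & 10--11 & 11--12 & 12--14 & 14--17 & $>17$\\ \hline
bound $p_k$ & 0.148 & 0.329 & 0.420 & 0.488 & 0.589 & 0.699 & 1\\
$g_k$ & 144 & 80.5 & 49.1 & 30.8 & 19.9 & 8.8 & 3.0
\end{tabular}
\end{center}
With $p_0=0$, the right side of Eq.~\ref{eq:main} is at most
\begin{equation}
\kappa_3\sum_{k=1}^7(p_k-p_{k-1})\,g_k<46.4\,\kappa_3<2 .
\end{equation}
This proves the first bound in Eq.~\ref{eq:window}.

\paragraph{Small values}
Now let $x=0.1\meV$. Write $\mbb=|a_1e^{i\phi}+v|$, where $v=|a_2+a_3e^{i\psi}|$. In the flat average, $\phi$ and $\psi$ are independent and uniform. We fix $\psi$ and make three observations.
\begin{enumerate}
\item The event $\mbb<x$ requires $|a_1-v|<x$, and thus $m_1<6.7\meV$. In this range,
\[
\frac{d(a_1-v)}{dm_1}\ge w_1-w_2\frac{m_1}{m_2}-w_3\frac{m_1}{m_3}>0.488 .
\]
The allowed $m_1$ therefore fill an interval shorter than $0.41\meV$.
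\item The length $v$ increases with $m_1$. In fact, $dv^2/dm_1$ is linear in $\cos\psi$ and is non-negative at $\cos\psi=\pm1$. Calling $v_0$ the value at $m_1=0$, we have $v\ge v_0>1.513\meV$. On the event, it follows that $a_1>v_0-x>0.9339\,v_0$.
\item The allowed fraction of $\phi$ is at most $\arcsin(x/a_1)/\pi<1.001\,x/(\pi w_1m_1)$. By item 1, its integral over $dt=2m_1dm_1$ is below $0.0387\meV^2$.
\end{enumerate}
Item 2 bounds $t^{-2}=w_1^4/a_1^4$ in terms of $v_0^{-4}$. With $a_2$ and $a_3$ taken at $m_1=0$, the average over $\psi$ is
\begin{equation}
\langle v_0^{-4}\rangle=\frac{a_2^2+a_3^2}{(a_2^2-a_3^2)^3}<0.0453\meV^{-4}.
\end{equation}
The right side of Eq.~\ref{eq:main} is thus less than
\begin{equation}
\kappa_3\,\frac{C}{\Delta_2^2\Delta_3^2}\left(\frac{w_1}{0.9339}\right)^{4}\times0.0453\meV^{-4}\times0.0387\meV^2<33\,\kappa_3<1.4 .
\end{equation}
This proves the second bound in Eq.~\ref{eq:window}.

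\paragraph{How large is $B$ for a good model?}
A seesaw realization of Eq.~\ref{eq:block} can be solved exactly. Take two singlets and
\begin{equation}
m=\xi_+\xi_-^t+\xi_-\xi_+^t ,
\end{equation}
where $\xi_\pm$ are independent complex Gaussian vectors with covariance ${\rm diag}(\varepsilon^2,1,1)$.

First let $\varepsilon=1$, so that the mixing is Haar distributed, as in anarchy. Let $c$ be the modulus of the Hermitian product of the two unit vectors $\hat\xi_\pm$. It has density $4c(1-c^2)$. The nonzero masses are $|\xi_+||\xi_-|(1\pm c)$, whence $\sqrt r=(1-c)/(1+c)$. The density of $r$ is therefore $16(1-\sqrt r)/(1+\sqrt r)^5$. For anarchy, Sec.~\ref{sec:models} gives $32\,r(1-r)/(1+r)^5$. Their ratio is
\begin{equation}
B_1=\frac{(1+r)^5}{2r\,(1+\sqrt r)^6}\simeq7.45 .
\end{equation}

For $\varepsilon<1$, put $\eta=\varepsilon^{-2}-1$. The density of each direction $\hat\xi_\pm$ is multiplied by $\varepsilon^{-2}(1+\eta|\hat\xi_{\pm,e}|^2)^{-3}$. The matrix $m$ determines these two directions: they are those of $\sqrt{m_3}\,u_3\pm i\sqrt{m_2}\,u_2$, where $u_i$ are the columns of $U^*$. Hence
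\begin{equation}
|\hat\xi_{\pm,e}|^2=\frac{a_2+a_3\pm2\sqrt{a_2a_3}\cos\zeta}{m_2+m_3},
\end{equation}
where the phase $\zeta$ is uniform in the model with $\varepsilon=1$. Averaging the product of the two factors over $\zeta$, we get
\begin{gather}
B=\frac{B_1}{\varepsilon^4h^6}\;\frac{1-k+3k^2/8}{(1-k)^{5/2}},\\
h=1+\eta\,\frac{a_2+a_3}{m_2+m_3},\qquad k=\frac{4\eta^2a_2a_3}{h^2(m_2+m_3)^2}.\nonumber
\end{gather}
For $\varepsilon^2=1/20$, i.e., $\varepsilon\simeq\sin\theta_{\rm C}$, we have $h\simeq2.202$ and $k\simeq0.249$. This gives $B\simeq41$.

Thus, every seesaw with at most three singlets and $B\ge40$ predicts
\begin{equation}
0.1\meV<\mbb<10\meV\qquad\text{with probability above }91\% .
\label{eq:final}
\end{equation}
Models with smaller $B$ are constrained too, because a model enters any Bayesian average through the product $B\cdot P$. At equal prior weights, the hypothesis ``this model, with $\mbb>10\meV$'' is always at least $20$ times less probable than the example just solved.

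\paragraph{Implications for the half-life}
The limit $t_{1/2}>3.8\times10^{26}$~yr for $^{136}$Xe corresponds to $\mbb<28$--$122\meV$, depending on the nuclear matrix element~\cite{kz}. With the same matrix elements, the upper end of Eq.~\ref{eq:final} corresponds to half-lives between about $3\times10^{27}$ and $6\times10^{28}$~yr. Any further quenching of the axial coupling would lengthen them.

\section{What follows from the mass splittings alone}
\label{sec:ceil}

If we condition only on $r$, there is a bound that does not involve $B$. For either ordering, and for every model of Sec.~\ref{sec:models},
\begin{equation}
P(m_{\rm lightest}>x\,|\,r)\le\left(1+\frac{3x^2}{\Delta_+}\right)^{-5}.
\label{eq:ceil}
\end{equation}
Equality holds for anarchy, so the bound cannot be improved.

To prove it, we may assume direct generation or $n\ge3$. By (A) and (B), the spectral law of $mm^\dagger$ is $\W_2*\nu$ for some $\nu$, and its density has the form of Eq.~\ref{eq:mix}. Write $\lambda=t+D$, with $D={\rm diag}(0,\Delta_2,\Delta_3)$. After integration over the scale, the conditional density of $t$ is a positive mixture, over fixed $R$, of the functions
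\begin{equation}
\E_O\,(t+\theta)^{-6},\qquad \theta=\frac{\tr R^{-1}ODO^t}{\tr R^{-1}} .
\end{equation}
For every $R$ we have $\E_O\,\theta=\theta_0\equiv\Delta_+/3$. Consequently,
\begin{equation}
\frac{d}{dt}\,\E_O\left(\frac{t+\theta_0}{t+\theta}\right)^6
=6\,(t+\theta_0)^5\;\E_O\Big\{(\theta-\theta_0)\left[(t+\theta)^{-7}-(t+\theta_0)^{-7}\right]\Big\}\le0 .
\end{equation}
So the ratio of the density of $t$ to the anarchic density, which is proportional to $(t+\theta_0)^{-6}$, does not increase with $t$. Its upper tail is then at most the anarchic one. This is Eq.~\ref{eq:ceil}.

For normal ordering, Eq.~\ref{eq:ceil} gives $m_1<26.6\meV$ with probability at least $95\%$. With the measured mixing angles, this limit corresponds to $\mbb<28\meV$.

\paragraph{Coefficients that are not Gaussian}
Let $X$ in Eq.~\ref{eq:class} have any invariant density $f_X$ that does not increase with any singular value. This includes all invariant log-concave laws. Then, for every $A$,
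\begin{equation}
P(m_{\rm lightest}>x\,|\,r)\le\left(1+\frac{x^2}{\Delta_3}\right)^{-5}.
\label{eq:ceil2}
\end{equation}
Indeed, by (B) the density of the spectrum is
\[
\E_{R\sim\nu_A}\big[(\det R)^{-2}f_X(R^{-1/2}\lambda R^{-1/2})\big].
\]
It does not increase with any $\lambda_i$, by Weyl's monotonicity of eigenvalues. The same is true of its scale integral $F(\lambda)$. By homogeneity,
\begin{equation}
(t+\Delta_3)^6\,F(\lambda)=F\left(\frac{t}{t+\Delta_3},\frac{t+\Delta_2}{t+\Delta_3},1\right),
\end{equation}
which does not increase with $t$. Comparison with the density proportional to $(t+\Delta_3)^{-6}$ gives Eq.~\ref{eq:ceil2}.

Equality holds for $A=1$ and $X$ uniform on the unit ball of the operator norm. In particular, the lightest mass exceeds $\sqrt{\Delta_3}\simeq50\meV$ with probability at most $1/32$.

\section{Summary and discussion}

The spectrum of any seesaw with Gaussian Yukawa couplings and at least three singlets is that of a product of real Wishart matrices, times one further factor. That factor carries all dependence on the charges and on the heavy masses (Sec.~\ref{sec:dual}). As a consequence, a single explicit function bounds the probability densities of all these models (Sec.~\ref{sec:env}).

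This turns the order-of-magnitude estimate of Ref.~\cite{dmv} into a quantitative statement about an infinite class of models. For normal ordering and at most three singlets, a model cannot both account for the oscillation data as well as our realization of the dominant block and give a sizable probability to $\mbb>10\meV$ or to $\mbb<0.1\meV$. With more singlets, or with direct generation, the same holds for $\mbb>20\meV$ (Sec.~\ref{sec:num}). Given the splittings alone, anarchy is the case most favorable to a heavy spectrum (Sec.~\ref{sec:ceil}).

\medskip
These are probabilities within a class of models, and they do not replace experimental limits. The window in Eq.~\ref{eq:final} is wider than the interval found for a single model~\cite{bds}, since it covers all charges and heavy sectors at once. We do not claim that $\kappa_n$ is optimal for finite $n$.

The class also has definite limits. Except in Eq.~\ref{eq:ceil2}, the coefficients are Gaussian. Suppressions that do not factorize are not covered in general, unless they are confined to $M_R$. Examples are texture zeros, non-Abelian relations, and the second texture considered in Ref.~\cite{dmv}, whose $ee$ entry is of order $\varepsilon$. For inverted ordering, Eq.~\ref{eq:main} remains true but gives no window like Eq.~\ref{eq:final}.

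\medskip
Finally, suppose that the ordering is normal and that a signal is found at $\mbb\gtrsim20\meV$. It would disfavor all these models at once, and would point to additional structure in the neutrino mass matrix or to a different source of lepton number violation.

\end{document}
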